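\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mr}{\mathring}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\intr}{int}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\newtheorem*{sharpthm}{Theorem \ref{sharp}}
\newtheorem*{betticor}{Corollary \ref{betti}}

\begin{document}

\title{Which fibered faces are spanned by a taut branched surface?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sigma$ be a fibered face of the Thurston norm ball of a closed hyperbolic 3-manifold $M$. We give a necessary and sufficient condition, in terms of the veering triangulation, for a single taut branched surface to span $\sigma$. The condition can be checked by linear programming, and it also applies to the nonfibered faces that come from pseudo-Anosov flows without perfect fits. For all these faces this settles a question of Oertel, completing partial answers of Mosher and Landry. We also show that Landry's sufficient condition $b_2(M)\le 3$ is optimal.
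\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented hyperbolic 3-manifold and let $\sigma$ be a closed face of its Thurston norm ball. A branched surface \textbf{spans} $\sigma$ if it carries a representative of every nonzero integral class in $\cone(\sigma)$. Oertel \cite{Oe} proved that finitely many taut branched surfaces suffice to carry all of these classes, and asked whether one is enough. We determine exactly when it is, for every fibered face.

A fibered face comes with a pseudo-Anosov flow and a veering triangulation of the exterior $\mr M$ of its singular orbits. On each torus of $\partial\mr M$ the triangulation singles out an even number of parallel curves, the ladderpoles. Given $n$ surfaces carried by the triangulation, let $w_j\in\Z^n_{\ge0}$ list the numbers of their boundary components that run along the $j$th ladderpole. A \textbf{move} on the cyclic sequence $(w_j)$ replaces three consecutive terms by the single term
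\[
w_{j-1}-w_j+w_{j+1},
\]
and is permitted only if this vector has no negative coordinate. The sequence is \textbf{reducible} if it can be brought to length at most four by moves.

\begin{mainthm}[Main Theorem]
Let $\sigma$ be a fibered face, or more generally a veering face. The following are equivalent.
\begin{enumerate}
\item A taut branched surface spans $\sigma$.
\item A taut homology branched surface spans $\sigma$.
\item The vertex classes of $\sigma$ have carried representatives in $\mr M$ whose ladderpole weights are reducible on every boundary torus.
\end{enumerate}
\end{mainthm}

Veering faces are defined in Section \ref{veering}. The representatives in (3) are chosen once, for all the tori together. Condition (3) amounts to finitely many linear programs, so the question is decidable from the triangulation.

The history of the question is as follows. Sterba-Boatwright \cite{SB} constructed a face that no taut branched surface spans. Mosher \cite{Mo1} showed that a fibered face is spanned if each vertex class has positive intersection with each singular orbit. In that case all the $w_j$ vanish. Landry \cite{L1} showed that it is enough for each boundary torus to witness at most two ladderpole vertex classes, and deduced that fibered faces are spanned when $b_2(M)\le3$. He extended this to manifolds with boundary in \cite{L2}. Under Landry's hypothesis at most two coordinates of each sequence $(w_j)$ are nonzero, and such a sequence is always reducible (Lemma \ref{two}).

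With three coordinates there are irreducible sequences. The simplest is $(\mathbf e_1,\mathbf e_2,\mathbf e_3,\mathbf e_1,\mathbf e_2,\mathbf e_3)$, where the $\mathbf e_i$ are the standard basis vectors. Our second theorem shows that the obstruction occurs in the first case left open by Landry's results.

\begin{sharpthm}
For every $b\ge4$ there is a closed hyperbolic 3-manifold $M$ with $b_2(M)=b$ and a fibered face that no taut branched surface spans. For $b=4$ there is an example with a fiber of genus 5 in which the face is a tetrahedron and each boundary torus witnesses at most three ladderpole vertex classes.
\end{sharpthm}

Thus neither the number two in Landry's theorem nor the number three in his corollary can be increased. A Dehn surgery on the example also fixes the threshold for arbitrary faces.

\begin{betticor}
Let $b\ge1$. Among closed oriented hyperbolic 3-manifolds with $b_2=b$, all fibered faces are spanned by taut branched surfaces if and only if $b\le3$, and all faces are so spanned if and only if $b\le2$.
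\end{betticor}

We do not obtain a criterion for faces that are not veering.

The sufficiency of (3) follows the plan of \cite{L1}: cap off the carried surfaces in the filling tori, arrange that no region is a sink or a source, and take the branched sum. A reduction of the weights tells us how to place the caps. Necessity is harder, since a spanning branched surface need have no relation to the triangulation. By \cite{L3}, the surfaces it carries can be isotoped onto the triangulation one at a time. We compare the two positions through the half-spaces that the surfaces bound in the universal cover, and show that an irreducible sequence would force that cover to map essentially to a circle. The use of points lying deep in several half-spaces is modeled on the heavy quadrants of Guirardel \cite{Gui}.

\section{Background}

\subsection{Notation}\label{notation}

Homology has real coefficients, we identify $H_2(M)$ with $H^1(M)$, and $x$ is the Thurston norm \cite{Th}. Surfaces and branched surfaces are embedded and cooriented. A \textbf{vertex class} of $\sigma$ is a primitive integral class on the ray through a vertex.

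A nonempty surface $S\subset M$ is \textbf{taut} if $-\chi(S)=x([S])$ and no component of $S$ is nullhomologous. Since $M$ is hyperbolic, each component is then incompressible and has negative Euler characteristic. A branched surface is \textbf{taut} if every surface it carries is taut. It is a \textbf{homology branched surface} if a closed positive transversal passes through each of its points.

Oriented sums of carried surfaces are carried. Also, a surface representing $k\alpha$, with $\alpha$ integral, is a disjoint union of $k$ surfaces representing $\alpha$ \cite[Lemma 1]{Th}. Hence a branched surface spans $\sigma$ as soon as it carries a positive multiple of each vertex class.

\subsection{Taut branched surfaces and positive paths}

Let $S_1,\dots,S_n$ be surfaces in general position. A path is \textbf{positive} if, whenever it meets some $S_i$, it crosses from the negative side to the positive side. The family is \textbf{recurrent} if every point off the surfaces can be joined to every other by a positive path. The \textbf{branched sum} of the family is obtained by flattening the union along its double curves so that the coorientations agree.

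\begin{lemma}\label{recurrent}
Let $S_1,\dots,S_n$ be taut surfaces in general position whose classes lie in $\cone(\sigma)$.
\begin{enumerate}
\item If the family is recurrent, its branched sum is a taut homology branched surface.
\item If all the $S_i$ lie in the fibered neighborhood of a taut branched surface, positively transverse to the fibers, then the family is recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is Oertel's argument \cite{Oe}; see also \cite{L1}. By recurrence, a short transversal through any point of the branched sum $B$ can be closed up positively. So $B$ is a homology branched surface, and it carries no nullhomologous surface, in particular no sphere. It fully carries the oriented sum $F$ of the $S_i$, and $-\chi(F)=x([F])$ because $x$ is linear on $\cone(\sigma)$. If $G$ is carried, then for large $m$ we can write $mF=G+G'$ with $G'$ carried. Then
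\[
x([G])+x([G'])\le-\chi(G)-\chi(G')=x(m[F])\le x([G])+x([G']),
\]
so $G$ is taut.

For the second part, let $W$ be the closure of the set reachable from some point by positive paths. If $W\ne M$, its frontier is a nonempty union of pieces of the $S_i$, all cooriented into $W$. Rounding the corners gives a carried surface that is nullhomologous. Such a surface is not taut.
\end{proof}

Let $S$ be a closed surface in a closed Riemannian 3-manifold. A \textbf{wall} over $S$ is a component of its preimage in the universal cover. A wall has two sides, both connected, and we call the closed positive side a \textbf{half-space}. A positive path crosses each wall at most once.

\begin{lemma}\label{deep}
Let $H$ be a half-space over $S$. A positive ray that starts in $H$ and crosses infinitely many walls over $S$ stays in $H$, and its distance from $\partial H$ tends to infinity. The symmetric statement holds for a negative ray starting outside $H$.
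\end{lemma}

\begin{proof}
The ray determines an infinite path without backtracking in the tree dual to the walls. So the number of walls separating it from $\partial H$ tends to infinity. Distinct walls are a uniformly positive distance apart.
\end{proof}

In a recurrent family, every point off the surfaces is the start of a positive ray, and of a negative ray, crossing each $S_i$ infinitely often. We will also use the following observation. An isotopy from $S$ to $S'$ matches each half-space $H$ over $S$ with a half-space $H'$ over $S'$, and $H$ and $H'$ agree outside a bounded neighborhood of $\partial H$.

\subsection{Veering triangulations}\label{veering}

Let $\phi$ be a pseudo-Anosov flow on $M$ without perfect fits, for example the suspension flow of a fibered face. It is transitive because $M$ is atoroidal \cite{Mo2}. Let $\mr M$ be the compact manifold obtained by blowing up each singular orbit to a torus as in \cite{Fr2}, and let $\mr\phi$ be the resulting flow, which is tangent to $\partial\mr M$. We recover $M$ by attaching a solid torus, called a \textbf{tube}, to each boundary torus. The restriction map $H^1(M)\to H^1(\mr M)$ is injective and is written $\alpha\mapsto\mr\alpha$.

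The construction of Agol and Gu\'eritaud \cite{Ag,Gue,LMT1} gives a veering triangulation $\tau$ of $\mr M$, whose 2-skeleton is a branched surface $B_\tau$. A \textbf{carried representative} of $\alpha$ is a surface in $\mr M$ that is carried by $B_\tau$ and represents $\mr\alpha$. A surface $S\subset M$ is \textbf{relatively carried} if $S\cap\mr M$ is carried by $B_\tau$ and $S$ meets the tubes in meridian disks and $\pi_1$-injective annuli.

\begin{theorem}[{Landry \cite[Theorems A and B]{L3}}]\label{isotopy}
Let $M$ be any Dehn filling of $\mr M$ along slopes with at least three prongs. Then $M$ is irreducible and atoroidal, and its norm ball has a (possibly empty) face $\sigma$ such that a surface is isotopic to a relatively carried one if and only if it is taut and its class lies in $\cone(\sigma)$.
\end{theorem}

We call a nonempty face arising in this way from $\phi$ a \textbf{veering face}. Every fibered face is the veering face of its suspension flow.

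\subsection{The boundary tori}\label{boundary}

Fix a boundary torus $T$, with tube $U$, coming from a singular orbit $\theta$ with $p$ prongs. The flow on $T$ has $2q$ closed orbits, where $q$ divides $p$. They alternately bound stable and unstable half-leaves, and we call them \textbf{stable} and \textbf{unstable} accordingly. They cut $T$ into $2q$ \textbf{bands}, and each orbit inside a band runs from its stable side to its unstable side. We write
\[
U=(D\times\R)/\big((z,t+1)\sim(\rho z,t)\big),
\]
where $D$ is a regular $2p$-gon and $\rho$ is a rotation of order $p/q$. The coordinates are chosen so that the vertices of $D$ sweep out the closed orbits, and so that $\mr\phi$ is transverse to the horizontal curves $\partial D\times\{t\}$ and to the vertical curves inside the bands.

The train track $B_\tau\cap T$ contains $2q$ disjoint closed curves, the \textbf{ladderpoles}, which cut $T$ into annuli called ladders. We use the following known relation with the flow: $B_\tau$ can be taken positively transverse to $\mr\phi$, with one closed orbit inside each ladder and hence one ladderpole inside each band. See \cite[Theorem 5.1]{LMT1} and \cite[Lemma 3.2 and Theorem E]{LMT2}, and \cite{L2} for suspension flows. In particular, we always take carried surfaces to be positively transverse to $\mr\phi$.

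Let $\mr S$ be a carried representative of $\alpha$. The curves of $\partial\mr S\cap T$ are disjoint and transverse to the flow, and their sum is a multiple of the meridian. So there are two cases, as in \cite{L1}. Either $\alpha(\theta)>0$ and they are coherently oriented meridians, or $\alpha(\theta)=0$ and they are a nullhomologous, possibly empty, collection of curves running along ladderpoles.

The \textbf{ladderpole weight} $w_j(\mr S)$ is the number of these curves that run along the $j$th ladderpole. It is zero in the meridian case. Consecutive ladderpoles have opposite orientations, so
\begin{equation}\label{balance}
\sum_{j=1}^{2q}(-1)^jw_j(\mr S)=0.
\end{equation}
For surfaces $\mr S_1,\dots,\mr S_n$ we put $w_j=(w_j(\mr S_1),\dots,w_j(\mr S_n))$. Following \cite{L1}, we say $T$ \textbf{witnesses} $\alpha$ as a \textbf{ladderpole class} if some carried representative of $\alpha$ has a nonzero weight on $T$.

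\section{The criterion}

\subsection{Reducible weights}\label{weights}

\begin{lemma}\label{two}
If at most two of the surfaces $\mr S_i$ have a nonzero weight on $T$, then $(w_j)$ is reducible.
\end{lemma}

\begin{proof}
Moves preserve \eqref{balance}, so it is enough to find one permitted move when the length is at least six. Say that a coordinate blocks $j$ if $w_j>w_{j-1}+w_{j+1}$ in that coordinate. No coordinate blocks two consecutive indices. If two coordinates block every index, one of them therefore blocks all the odd indices. In that coordinate $\sum_{\rm odd}w_j>2\sum_{\rm even}w_j$, which contradicts \eqref{balance}.
\end{proof}

Moves have a geometric meaning. Let $\Lambda$ be the vertex set of $D$. We use the letter $s$ for stable vertices and $u$ for unstable ones. By \eqref{balance} there is a $\rho$-invariant \textbf{height function} $h=(h_1,\dots,h_n)\colon\Lambda\to\Z^n$, unique up to a constant, such that $h(u)-h(s)$ is the weight of the band between $s$ and $u$ whenever they are adjacent. We order $\Z^n$ coordinatewise.

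A \textbf{polygon} is a subset of $\Lambda$ in whose cyclic order stable and unstable vertices alternate. A $\rho$-invariant polygon determines a cyclic sequence, namely the differences $h(u)-h(s)$ across its sides, taken modulo $\rho$. For $\Lambda$ itself this sequence is $(w_j)$. If $s',u,s,u'$ are consecutive vertices, then
\[
\big(h(u)-h(s')\big)-\big(h(u)-h(s)\big)+\big(h(u')-h(s)\big)=h(u')-h(s').
\]
So a move consists of choosing four consecutive vertices whose two ends $s',u'$ satisfy $h(s')\le h(u')$, and deleting the middle two together with their translates under $\rho$.

\subsection{Filling in the tubes}

\begin{proposition}\label{sufficient}
Let $\mr S_1,\dots,\mr S_n$ be carried representatives of nonzero integral classes $\alpha_1,\dots,\alpha_n\in\cone(\sigma)$. If their weights are reducible on every boundary torus, then a taut homology branched surface carries all the $\alpha_i$.
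\end{proposition}

\begin{proof}
Fix a tube $U$. A reduction of the weights cuts $D$, invariantly under $\rho$, into quadrilaterals and one remaining polygon with at most four $\rho$-orbits of vertices. In each of these cells,
\[
h(s)\le h(u)\quad\text{for all stable vertices $s$ and unstable vertices $u$ of the cell,}
\]
because after translating $s$ and $u$ separately by powers of $\rho$ they are the ends of a side of the cell.

Triangulate $D$ by coning each cell from its centroid. At the centroid, define $h$ to be the coordinatewise maximum of its values at the stable vertices of the cell. Extend $h$ affinely over the triangles. The result is $\rho$-invariant. On each triangle, all the $h_i$ attain their maximum at the unstable vertex and their minimum at the stable vertex. Using straight segments we obtain:
\begin{itemize}
\item[($*$)] every point of $D$ is joined to $\partial D$ by a path along which all the $h_i$ are nondecreasing, and by one along which all are nonincreasing.
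\end{itemize}

Choose generic $\epsilon_i\in(0,1)$ and let $a_i=h_i^{-1}(\Z+\epsilon_i)$, cooriented toward increasing $h_i$. By ($*$), $a_i$ has no closed components. If $\rho$ is nontrivial, then $a_i$ misses the center of $D$, where $h_i$ is an integer, so no arc of $a_i$ is preserved by a nontrivial power of $\rho$. Thus $a_i\times\R$ descends to a union of disjoint $\pi_1$-injective annuli in $U$. It has $w_j(\mr S_i)$ boundary curves in the $j$th band.

We now adjust $\partial\mr S_i$ by an isotopy along the flow on $T$. If $\alpha_i(\theta)=0$, we move its curves within their bands onto the boundary of these annuli. If $\alpha_i(\theta)>0$, then $\partial\mr S_i\cap T$ is a cross section to the flow on $T$. Homologous cross sections are isotopic along the flow \cite{Fr1}, so we can make it a union of horizontal curves, using different levels for different $i$. These isotopies extend along the flow to $\mr M$, so $\mr S_i$ stays embedded and transverse. Cap off $\mr S_i$ by the annuli in the first case and by horizontal disks in the second.

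Do this in every tube, and perturb into general position. We get closed surfaces $S_i$ representing the $\alpha_i$, and they are taut by Theorem \ref{isotopy}. A dense forward orbit of $\mr\phi$ is a positive path, and it returns infinitely often to every complementary region that meets $\mr M$. A point of a tube that is off the surfaces lies in a level $D\times\{t\}$ that contains none of the disks. By ($*$), it can be joined to $\mr M$, and from $\mr M$, by positive paths in that level. So the family is recurrent, and Lemma \ref{recurrent}(1) applies.
\end{proof}

\subsection{Half-spaces near a singular orbit}

Now let $S_1,\dots,S_n$ be relatively carried surfaces. Fix a tube $U$, with singular orbit $\theta$, and a lift $\wt U=D\times\R$ to the universal cover $\wt M$. We identify each $r\in\Lambda$ with the line $\{r\}\times\R$. This line bounds a stable or unstable half-leaf $W_r$ of the lifted flow, whose orbits converge to $r$ in forward or backward time respectively. The $W_r$ are disjoint, properly embedded half-planes that miss the other lifted tubes. They cut $\wt M\setminus\intr\wt U$ into $2p$ \textbf{quadrants}, one for each side of $D$. These facts follow from the structure of the orbit space \cite{FM}, which for a suspension flow is the universal cover of the fiber.

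Consider those $S_i$ with $[S_i](\theta)=0$. Let $\HH$ be the finite set of half-spaces over these surfaces whose walls meet $\wt U$. Each such wall meets $\wt U$ in strips and is disjoint from the lines $r\in\Lambda$. Also, $\wt U$ lies within a bounded distance of each such wall, since a power of the generator of its stabilizer preserves every strip. For $H\in\HH$ put
\[
I(H)=\{r\in\Lambda: r\subset H\}.
\]

\begin{lemma}\label{confine}
For $H\in\HH$, the set $I(H)$ is a proper cyclic interval of $\Lambda$ with unstable ends. If $y$ lies in the quadrant between $W_s$ and $W_u$, then
\[
s\in I(H)\ \Longrightarrow\ y\in H\ \Longrightarrow\ u\in I(H).
\]
\end{lemma}

\begin{proof}
Orbits of the lifted flow can enter $H$ but cannot leave it. Each line $r$ covers a closed orbit disjoint from the surface in question, so it has positive distance from $\partial H$. Hence $W_s$ misses $H$ if $s\notin I(H)$, and $W_u\subset\intr H$ if $u\in I(H)$.

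Let $P$ be a strip of $\partial H\cap\wt U$. Each boundary line of $P$ crosses every orbit inside some lifted band. The two bands are different, since an orbit crosses $\partial H$ at most once. Call their sides $s,u$ and $s',u'$. Then $u,u'\in I(H)$ and $s,s'\notin I(H)$. The lines on the positive side of $P$ form an interval $J$ with ends $u$ and $u'$.

Take the union of $P$, the parts of the two bands between $P$ and the lines $s,s'$, and the half-leaves $W_s$ and $W_{s'}$. This set misses $\intr H$, and it separates $u$ from all lines outside $J\cup\{s,s'\}$. As $\intr H$ is connected, $I(H)\subset J$. The symmetric argument with $W_u$, $W_{u'}$ and the complement of $H$ gives $J\subset I(H)$.

For the second statement, suppose $u\notin I(H)$. Then neither neighbor of $u$ lies in $I(H)$. So $H$ misses the half-leaves of these neighbors and the two bands adjacent to $u$. These form the frontier of the union of the two quadrants adjacent to $W_u$. Since $H$ is connected and meets $\intr\wt U$, it misses both quadrants. The other implication is symmetric.
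\end{proof}

Call a pair $(s,u)$ \textbf{admissible} if every $I(H)$, $H\in\HH$, that contains $s$ also contains $u$. Admissibility is invariant under $\rho$, and adjacent pairs are admissible. Each boundary line in a lifted band belongs to exactly one wall, so we may take $h_i(r)$ to be the number of $H\in\HH$ over $S_i$ with $r\in I(H)$. Therefore
\begin{equation}\label{admissible}
(s,u)\text{ admissible}\ \Longrightarrow\ h(s)\le h(u).
\end{equation}

The next lemma is the heart of the paper.

\begin{lemma}\label{diagonal}
Suppose that the $S_i$ can be isotoped, separately, to form a recurrent family. Let $F$ be a polygon with at least six vertices, all of whose sides are admissible. Then some pair of nonconsecutive vertices of $F$ is admissible.
\end{lemma}

\begin{proof}
Suppose not. Let $\HH_F$ be the set of $H\in\HH$ for which $I(H)$ contains some but not all vertices of $F$. Admissibility of a pair in $F$ depends only on $\HH_F$. For $H\in\HH_F$, let $H'$ be the corresponding half-space of the recurrent family.

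\emph{Step 1. For every $y\in\wt M$ there are $s,u\in F$ such that, for all $H\in\HH_F$,}
\[
s\in I(H)\ \Longrightarrow\ y\in H'\ \Longrightarrow\ u\in I(H).
\]
Push $y$ slightly to the positive side of any walls of the recurrent family on which it lies. Let $\mathcal J$ be the set of $H\in\HH_F$ with $y\in H'$. If $\mathcal J$ is empty, any $u$ will do. Otherwise follow a positive ray from $y$ that crosses every surface infinitely often. By Lemma \ref{deep} it reaches a point so deep in each $H'$, $H\in\mathcal J$, that it lies in each such $H$ and outside $\wt U$. By Lemma \ref{confine}, some unstable $u_0\in\Lambda$ belongs to $I(H)$ for all $H\in\mathcal J$.

If $u_0\in F$, take $u=u_0$. If not, $u_0$ lies between two consecutive vertices $s_1,u$ of $F$. For $H\in\mathcal J$ the interval $I(H)$ contains $u_0$ and meets $F$, so it contains $s_1$ or $u$. As $(s_1,u)$ is admissible, it contains $u$. The vertex $s$ is found symmetrically, using a negative ray and the complementary intervals.

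\emph{Step 2. A map to a circle.} For unstable $u\in F$ let
\[
O_u=\wt M\setminus\bigcup\{H':H\in\HH_F,\ u\notin I(H)\}.
\]
These sets are open, and they cover $\wt M$ by Step 1. Given $y$, let $s$ be as in Step 1. If $y\in O_u$, then $(s,u)$ is admissible, so by assumption $u$ is a neighbor of $s$ in $F$.

Let $C$ be the circle that has a vertex for each unstable vertex of $F$ and an edge for each stable one. It has at least three edges. By the previous paragraph, a partition of unity subordinate to $\{O_u\}$ defines a continuous map $f\colon\wt M\to C$. For $H\in\HH_F$, the image $f(H')$ lies in the subgraph spanned by the unstable vertices in $I(H)\cap F$.

\emph{Step 3. The map is essential.} For each unstable $u\in F$ there is a point $y_u$ lying in $H'$ for all $H\in\HH_F$ with $u\in I(H)$. To find it, start close to the line $u$ at a point whose forward orbit projects densely to $\mr M$. This point lies in all of the $H$ in question. By Lemma \ref{deep}, its forward orbit eventually lies in all of the $H'$.

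We claim that $f(y_u)=u$. Given another unstable $u'\in F$, choose a neighbor $s$ of $u$ in $F$ that is not a neighbor of $u'$. The pair $(s,u')$ is not admissible, so some $I(H)$ contains $s$ and omits $u'$. It contains $u$, so $y_u\in H'$ and $y_u\notin O_{u'}$. This proves the claim.

Finally let $s\in F$ be stable, with neighbors $u_1,u_2$. There is an unstable $u'\in F$ that is not a neighbor of $s$, and hence an $H\in\HH_F$ such that $I(H)$ contains $s,u_1,u_2$ and omits $u'$. Join $y_{u_1}$ to $y_{u_2}$ by a path in the connected set $H'$. Its image misses the vertex $u'$ of $C$, so it is homotopic rel endpoints to the edge $s$. Concatenating these paths over all $s$ gives a loop in $\wt M$ that $f$ maps to $C$ with degree one. This is impossible, because $\wt M$ is simply connected.
\end{proof}

\begin{proposition}\label{necessary}
If relatively carried surfaces $S_1,\dots,S_n$ can be isotoped separately to form a recurrent family, then their ladderpole weights are reducible on every boundary torus.
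\end{proposition}

\begin{proof}
Let $F$ be a $\rho$-invariant polygon with admissible sides and at least six $\rho$-orbits of vertices. By Lemma \ref{diagonal} it has admissible diagonals. Choose one that cuts off a polygon with as few vertices as possible. That polygon has admissible sides and no admissible diagonal, so it is a quadrilateral, again by Lemma \ref{diagonal}. Delete its two middle vertices and their translates. The result is an invariant polygon with admissible sides, and by \eqref{admissible} the deletion is a permitted move. Start from $F=\Lambda$ and repeat.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $\sigma$ be a veering face and let $\alpha_1,\dots,\alpha_n$ be nonzero integral classes in $\cone(\sigma)$. The following are equivalent.
\begin{enumerate}
\item A taut branched surface carries all the $\alpha_i$.
\item A taut homology branched surface carries all the $\alpha_i$.
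\item The $\alpha_i$ have carried representatives whose ladderpole weights are reducible on every boundary torus.
\end{enumerate}
In particular, $\sigma$ is spanned by a taut branched surface if and only if (3) holds for its vertex classes.
\end{theorem}

\begin{proof}
Proposition \ref{sufficient} shows that (3) implies (2), and (2) implies (1). Assume (1). The branched surface carries taut surfaces representing the $\alpha_i$, and in general position these form a recurrent family by Lemma \ref{recurrent}(2). By Theorem \ref{isotopy}, each is isotopic to a relatively carried surface. Proposition \ref{necessary} now gives (3). The last statement follows from Section \ref{notation}.
\end{proof}

With Lemma \ref{two}, this gives the following extension of Landry's theorem.

\begin{corollary}
A veering face is spanned by a taut homology branched surface if each boundary torus either has at most four ladderpoles or witnesses at most two ladderpole vertex classes.
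\end{corollary}

\begin{corollary}
Given $\tau$ and the filling slopes, one can decide whether a taut branched surface spans $\sigma$.
\end{corollary}

\begin{proof}
By Theorem \ref{isotopy}, $\cone(\sigma)$ consists of the classes whose restrictions to $\mr M$ are given by nonnegative solutions of the branch equations of $B_\tau$. So the vertex classes can be computed. For a solution representing a fixed class $\alpha$, the weight $w_j$ is zero if $\alpha(\theta)>0$, and otherwise it is the weight of any branch of the $j$th ladderpole.

There are finitely many ways to choose a sequence of moves on each torus. For each choice and each vertex class, the requirement that the moves be permitted is a rational system of linear inequalities on the branch weights. A solution can be taken rational, and it then gives a carried representative of a multiple of the class. Apply Theorem \ref{main} to these multiples.
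\end{proof}

\section{Faces that are not spanned}

We first build three tori in a graph manifold that cross in the forbidden pattern. We then construct a hyperbolic manifold mapping onto it, in which every taut representative of the corresponding classes is a preimage of one of these tori. The device of obtaining a degree one map by surgery on a nullhomotopic curve is due to Boileau and Wang \cite{BW}.

\subsection{A link in a graph manifold}

Form a torus by identifying opposite sides of a regular hexagon. The sides become three edges $e_1,e_2,e_3$, all of which we orient from the same one of the two vertices toward the other. The segment joining the midpoints of the two copies of $e_j$ becomes a closed curve $c_j$, cooriented so that $e_j$ crosses it positively. The three curves meet only at the center $z_0$ of the hexagon, where their positive unit normals sum to zero.

Remove small disks about the two vertices to get a surface $Z$ with $\chi(Z)=-2$. The arcs $e_j\cap Z$, still called $e_j$, cut $Z$ into a disk. Join the boundary circles of $Z$ by an annulus $A$ to get a closed oriented surface $\Sigma$ of genus 2.

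Choose $\ell\colon\Sigma\to\R/\Z$ that projects $A$ onto $[-\frac18,\frac18]$, maps $Z$ to $[\frac18,\frac78]$, and increases along each $e_j$. Let $\psi$ be a Dehn twist about the core of $A$ that preserves $\ell$ and is supported in $\ell^{-1}[\frac1{16},\frac18]$. Put
\[
M_0=(\Sigma\times[0,1])/\big((z,1)\sim(\psi z,0)\big).
\]
Then $b_2(M_0)=4$.

Choose a disk $\Delta_0\subset\ell^{-1}(-\frac1{16},\frac1{16})$ containing three points $y_1,y_2,y_3$ of $\ell^{-1}(0)$. Let $\gamma_i\colon[0,1]\to\Sigma$ be a loop at $y_i$ that traverses $e_i$ once and otherwise lies in $A$. We arrange that $\ell(\gamma_i(t))$ is within $\frac14$ of $t$, and that the three points $\gamma_i(t)$ are distinct for each $t$. The graphs $L_i$ of the $\gamma_i$ form a closed braid $L\subset M_0$.

Let $\theta_0=\{z_0\}\times S^1$, and define
\[
P_j=c_j\times S^1\quad(j=1,2,3),\qquad P_4=\{(z,t):t\equiv\ell(z)+\tfrac12 \bmod 1\}.
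\]
The first three surfaces are tori, and $P_j$ meets $L$ in a single point of $L_j$. The surface $P_4$ has genus 2, misses $L$, and meets $\theta_0$ once. All four miss $\Delta_0\times\{0\}$. So $[P_1],\dots,[P_4]$ is the basis dual to $[L_1],[L_2],[L_3],[\theta_0]$, and $\sum[P_j]$ is the class of the fiber $\Sigma$.

\begin{lemma}\label{tori}
Every incompressible torus in $M_0$ meets $L$. If it meets $L$ transversely in a single point, lying on $L_j$, then it is isotopic to $P_j$. The monodromy of the braid $L$ is pseudo-Anosov on $\Sigma\setminus\{y_1,y_2,y_3\}$.
\end{lemma}

\begin{proof}
The JSJ decomposition of $M_0$ has the single piece $Z\times S^1$. So an incompressible torus $F$ is isotopic to $c\times S^1$ for a homotopically nontrivial simple closed curve $c\subset Z$. If $c$ is boundary parallel, $F$ has nonzero algebraic intersection with each $L_i$.

Otherwise put $c$ in minimal position with the $e_i$. A lift of $L_i$ to the universal cover never returns to a lift of $Z\times S^1$ that it has left, and within such a lift it crosses each wall over $c\times S^1$ at most once. So $L_i$ acts on the dual tree with translation length $|c\cap e_i|$, and $F$ meets $L_i$ in at least this many points. Since the $e_i$ cut $Z$ into a disk, $c$ meets one of them. If it meets only $e_j$, it is the core of the annulus obtained by cutting $Z$ along the other two arcs, and so is isotopic to $c_j$.

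The monodromy is not periodic, since it is isotopic to $\psi$ in $\Sigma$. A reducing curve that is essential in $\Sigma$ would give an incompressible torus missing $L$. A reducing curve bounding a disk that contains $y_i$ and $y_k$, $i\ne k$, would make $[L_i]=[L_k]$. Neither is possible, so the monodromy is pseudo-Anosov.
\end{proof}

In particular the exterior $E_0$ of $L$ is hyperbolic.

\subsection{Passing to a hyperbolic manifold}

Fix $b\ge4$. For $i=1,2,3$ choose a surface $R_i$ of genus $g_i\ge1$ with one boundary component, and a pseudo-Anosov map of $R_i$ with mapping torus $Q_i$. Choose these maps so that the dimensions of their fixed subspaces in $H_1(R_i)$ add up to $b-4$. This is possible because every integral symplectic matrix in genus at least two is induced by a pseudo-Anosov map \cite{Pa}. When $b=4$, take each $g_i=1$ and use the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In all cases set $g_4=1$.

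Replace a thin solid torus about $L_i$ by $Q_i$, matching the fibrations. The result $M_1=E_0\cup Q_1\cup Q_2\cup Q_3$ has $b_2(M_1)=b$. It fibers with fiber $\Sigma_1$ of genus $2+g_1+g_2+g_3$. The monodromy $f_1$ is pseudo-Anosov on each component of the complement of the curves $\partial R_i$, so these are its only periodic curves. Pinching each $R_i$ to a disk gives a fiber-preserving degree one map $\kappa_1\colon M_1\to M_0$.

In the subsurface $\kappa_1^{-1}(\Delta_0\times\{0\})$ of $\Sigma_1$, choose a separating curve $\delta$ that crosses each $\partial R_i$ essentially. The iterates of $\delta$ under $f_1$ fill $\Sigma_1$, since otherwise the subsurface they fill would be bounded by periodic curves disjoint from $\delta$. Let $E$ be the exterior of $\delta$ in $M_1$, and let $M$ be the mapping torus of $T_\delta^Nf_1$, where $T_\delta$ is the Dehn twist. This is a Dehn filling of $E$, along a different slope for each $N$. Since $\delta$ separates, $b_2(M)=b$.

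We choose $N$ using two theorems.
\begin{itemize}
\item If the iterates of $\delta$ under $f_1$ fill, then $T_\delta^Nf_1$ is pseudo-Anosov for all but finitely many $N$ (Fathi \cite{Fa}).
\item Only finitely many slopes on $\partial E$ are boundary slopes of incompressible, boundary-incompressible surfaces in $E$ (Hatcher \cite{Ha}).
\end{itemize}
For large $N$, then, $M$ is hyperbolic and its filling slope is not a boundary slope. It follows that \emph{every taut surface in $M$ can be isotoped into $E$}. Indeed, isotope the surface to meet the filling solid torus in as few meridian disks as possible. If any disks remained, its intersection with $E$ would be incompressible and boundary-incompressible.

The map $\kappa_1$ sends $\partial E$ into a ball about $\Delta_0\times\{0\}$ that misses the $P_j$. So $\kappa_1|_E$ extends to a degree one map $\kappa\colon M\to M_0$ that sends the filling solid torus into this ball. Put $v_j=\kappa^*[P_j]$. The class $v_j$ is represented by $\kappa^{-1}(P_j)$, a surface of genus $g_j+1$, and $\sum v_j$ is the class of the fiber of $M$.

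\begin{lemma}\label{norm}
We have $x\big(\sum a_jv_j\big)=\sum 2g_j|a_j|$. The same formula holds in $M_1$ for the classes $\kappa_1^*[P_j]$.
\end{lemma}

\begin{proof}
The surfaces just described give the upper bound in both manifolds. For the lower bound we may assume that the $a_j$ are integers. Put $\alpha=\sum a_j[P_j]$. A taut representative of $\kappa^*\alpha$ can be moved into $E$, where it represents $\kappa_1^*\alpha$ in $M_1$. So it is enough to work in $M_1$.

The norm is additive under splitting along incompressible tori \cite[Proposition 3.5]{EN}. Hence $x_{M_0}(\alpha)=2|a_4|$, computed in $Z\times S^1$, and
\[
x_{M_1}(\kappa_1^*\alpha)=x_{E_0}(\alpha)+\sum_{i\le3}(2g_i-1)|a_i|.
\]
A minimizing surface in $E_0$ can be chosen to have $|a_i|$ coherently oriented meridians on the $i$th boundary torus. Capping these off creates no sphere, since spheres in $M_0$ are nullhomologous. So $x_{E_0}(\alpha)\ge 2|a_4|+\sum_{i\le3}|a_i|$, and the bound follows.
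\end{proof}

\begin{lemma}\label{rigid}
Let $j\le3$ and let $S\subset M$ be any taut surface representing $v_j$. Then $S$ is connected, and there is a map $k\colon M\to M_0$, homotopic to $\kappa$ and transverse to $P_j$, such that $k^{-1}(P_j)=S$ as cooriented surfaces and $k|_S\colon S\to P_j$ has degree one.
\end{lemma}

\begin{proof}
We may assume that $S\subset E$. By Lemma \ref{norm}, $-\chi(S)=2g_j$ and $S$ is also norm-minimizing in $M_1$. It is therefore incompressible there. Isotope it in $M_1$ to meet the tori $\partial Q_i$ minimally. As $E_0$ and the $Q_i$ are hyperbolic, every piece of $S$ has negative Euler characteristic.

The pieces in $Q_j$ represent the fiber class, so they contribute at least $2g_j-1$ to $-\chi(S)$. They have nonempty boundary, so there is also a piece in $E_0$. It follows that there is exactly one piece in $E_0$, that it has $\chi=-1$, and that there are no pieces in the other $Q_i$. An essential norm-minimizing surface in the fiber class is isotopic to a fiber \cite{Th}, so $S\cap Q_j$ is a copy of $R_j$. The piece in $E_0$ is thus a once-punctured torus bounded by a meridian of $L_j$.

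Hence $S$ is isotopic in $M_1$ to $\kappa_1^{-1}(F)$, where $F\subset M_0$ is a torus meeting $L$ in one point of $L_j$. This torus is nonseparating, so it is incompressible. By Lemma \ref{tori} it is isotopic to $P_j$. Composing $\kappa_1$ with the two isotopies gives a map $k_1\colon M_1\to M_0$, homotopic to $\kappa_1$, with $k_1^{-1}(P_j)=S\subset E$ and with degree one on $S$.

The restriction of $k_1$ to $\partial E$ misses $P_j$ and is trivial on $\pi_1$. Since $M_0\setminus P_j$ is aspherical and $\pi_1$-injective, $k_1|_E$ extends over the filling solid torus to a map $k$ with no further preimages of $P_j$. As $\pi_1(E)\to\pi_1(M)$ is onto, $k$ and $\kappa$ induce the same map on $\pi_1$ up to conjugacy. They are homotopic because $M_0$ is aspherical.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{obstruction}
No taut branched surface in $M$ carries all three of $v_1,v_2,v_3$.
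\end{proposition}

\begin{proof}
In $\wt M_0=\wt\Sigma\times\R$, let $H_1,H_2,H_3$ be the half-spaces over $P_1,P_2,P_3$ whose walls contain a fixed lift of $\theta_0$. Any two of the $c_j$ meet exactly once, so their lifts through a lift of $z_0$ meet nowhere else. These three lines therefore divide $\wt\Sigma$ into six sectors, arranged as they are near $z_0$. Since the normals at $z_0$ sum to zero, no point is interior to all three $H_j$, and no point is outside all three.

Suppose the proposition is false. By Lemma \ref{recurrent}(2) there is a recurrent family of taut surfaces $S_1,S_2,S_3$ representing $v_1,v_2,v_3$. Let $k_j$ be the map given by Lemma \ref{rigid} for $S_j$. Lifting the homotopies, we obtain maps $\wt k_j\colon\wt M\to\wt M_0$, each at bounded distance from a fixed lift $\wt\kappa$ of $\kappa$. Put $H_j'=\wt k_j^{-1}(H_j)$.

No point is interior to all three $H_j'$. If one were, follow a positive ray from it that crosses each $S_j$ infinitely often. By Lemma \ref{deep}, the image of the ray under $\wt k_j$ goes arbitrarily deep into $H_j$. Its image under $\wt\kappa$ is then eventually interior to all three $H_j$, which is impossible. Symmetrically, no point is outside all three $H_j'$.

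It follows that $\partial H_1'$ and $\partial H_2'$ are disjoint. Otherwise, by general position, they meet at a point not on $\partial H_3'$. Near this point there are points interior to both of $H_1',H_2'$ and points outside both, all on the same side of $\partial H_3'$. One of the two kinds has just been excluded.

On the other hand, $k_1$ and its restriction $S_1\to P_1$ have degree one, so they are surjective, and surjective on $\pi_1$. Hence some wall $\Pi\subset\partial H_1'$ is mapped onto $\partial H_1$ by $\wt k_1$. The curve $c_1$ crosses $c_2$ exactly once, so by Lemma \ref{deep} the wall $\partial H_1$ contains points arbitrarily deep in $H_2$ and points arbitrarily deep in its complement. Since $\wt k_1$ and $\wt k_2$ are a bounded distance apart, $\Pi$ contains points inside and outside $H_2'$. As $\Pi$ is connected, it meets $\partial H_2'$. This is a contradiction.
\end{proof}

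\begin{theorem}\label{sharp}
For every $b\ge4$ there is a closed hyperbolic 3-manifold $M$ with $b_2(M)=b$ and a fibered face that no taut branched surface spans. For $b=4$ there is an example with a fiber of genus 5 in which the face is a tetrahedron and each boundary torus witnesses at most three ladderpole vertex classes.
\end{theorem}

\begin{proof}
Let $\sigma$ be the fibered face whose cone contains $\sum v_j$ in its interior. By Lemma \ref{norm}, $x(\sum v_j)=\sum x(v_j)$, so each $v_j$ lies in $\cone(\sigma)$. By Proposition \ref{obstruction}, $\sigma$ is not spanned.

When $b=4$, the fiber has genus 5 and the $v_j$ form a basis of $H_2(M)$. Lemma \ref{norm} says that $x$ is twice the $\ell^1$ norm in this basis, so $\sigma$ is the tetrahedron with vertices $v_j/2$. Each singular orbit has positive intersection with $\sum v_j$, and hence with some $v_j$. That $v_j$ is not a ladderpole class at the corresponding torus.
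\end{proof}

\subsection{Arbitrary faces}

The next proposition is a global version of the cut-and-paste argument that Landry \cite{L1} carries out inside a tube. It needs no flow, and may be known to experts.

\begin{proposition}\label{edges}
Let $M$ be a closed oriented hyperbolic 3-manifold and $\sigma$ any face of its norm ball. Any two nonzero integral classes $\alpha,\beta\in\cone(\sigma)$ are carried by a common taut homology branched surface.
\end{proposition}

\begin{proof}
Choose transverse taut representatives $F$ and $G$ with as few curves of intersection as possible. By incompressibility and irreducibility, these curves are essential in both surfaces. By Lemma \ref{recurrent}(1) it is enough to show that the pair is recurrent.

If it is not, let $W\ne M$ be the closure of the set reachable from some point by positive paths. Write $\partial W=F_W\cup G_W$, where $F_W\subset F$ and $G_W\subset G$ are cooriented into $W$. The cycles
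\[
F'=(F-F_W)-G_W,\qquad G'=(G-G_W)-F_W
\]
represent $\alpha$ and $\beta$. At a double curve on $\partial W$, the set $W$ occupies one, two adjacent, or three of the four local quadrants. In the first and last cases $F'$ and $G'$ only touch along the curve, and we pull them apart. In the middle case all four sheets belong to one of $F',G'$, and we resolve the crossing by oriented cut and paste.

The resulting embedded surfaces are assembled from pieces with $\chi\le0$, so they have no sphere components. Also $\chi(F')+\chi(G')=\chi(F)+\chi(G)$. So both are norm-minimizing, and they are taut after tori are discarded. They meet only along the double curves that are not on $\partial W$.

By minimality, $\partial W$ contains no double curve. It is then a nonempty nullhomologous union of components of $F$ and $G$. Deleting these components shows that $x(\alpha+\beta)<x(\alpha)+x(\beta)$, which contradicts the linearity of $x$ on $\cone(\sigma)$.
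\end{proof}

\begin{corollary}\label{betti}
Let $b\ge1$. Among closed oriented hyperbolic 3-manifolds with $b_2=b$, all fibered faces are spanned by taut branched surfaces if and only if $b\le3$, and all faces are so spanned if and only if $b\le2$.
\end{corollary}

\begin{proof}
The statement about fibered faces is Landry's corollary \cite{L1} together with Theorem \ref{sharp}. If $b\le2$, a face has at most two vertices, and Proposition \ref{edges} applies. It remains to find an unspanned face with $b=3$.

Let $M$ be the example with $b_2=4$, and choose carried representatives of $v_1,v_2,v_3$. By Proposition \ref{obstruction} and Theorem \ref{main}, their weights are irreducible on some torus $T$. By Lemma \ref{two}, all three have a nonzero weight on $T$. So all three vanish on the corresponding singular orbit $\theta$. Since $[\theta]\ne0$, they span the subspace of classes that vanish on $\theta$.

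Let $M'$ be obtained from $\mr M$ by filling $T$ along a new slope with at least three prongs, and the other tori as before. Blowing down $\mr\phi$ along the new slopes gives a pseudo-Anosov flow on $M'$ \cite{Fr2}. It has the same blowup, so it has no perfect fits and the same veering triangulation.

Because $[\theta]\ne0$, the old meridian on $T$ is rationally nullhomologous in $M\setminus\theta$. So a class in $H^1(\mr M)$ extends to $M'$ exactly when it extends to $M$ and vanishes on $\theta$. Thus $b_2(M')=3$, and $\mr v_1,\mr v_2,\mr v_3$ extend to a basis of $H^1(M')$. By Theorem \ref{isotopy}, these classes lie in the cone over the veering face of $M'$, and $M'$ is irreducible and atoroidal. Having $b_2=3$, it is hyperbolic by Thurston's hyperbolization theorem.

Condition (3) of Theorem \ref{main} depends only on the three classes in $\mr M$. It fails for $M$, so it fails for $M'$. Hence no taut branched surface spans the veering face of $M'$.
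\end{proof}

\end{document}
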